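\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\Hh}{{\widehat{H}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ker}{{\mathrm{Ker}}}

\title[Periodic automorphisms with prescribed KK-class]{Periodic
automorphisms of Kirchberg algebras with prescribed KK-class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55, 46L40; Secondary 19K35, 20C10, 46L80.}

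\begin{document}

\begin{abstract}
Let $A$ be a Kirchberg algebra satisfying the Universal Coefficient
Theorem, and let $x \in KK (A, A)$ satisfy $x^n = 1$.
When $n$ is a prime $p$, we give a necessary and sufficient condition
for $x$ to be the class of an automorphism of order $p$.
Suppose that $A$ is nonunital or that $[1_A] = 0$.
Then, whether or not the condition holds, $x$ is the class of an
automorphism of order $p^3$ if $p$ is odd, and of order $16$ if $p = 2$.
For arbitrary $n$, it is the class of a periodic automorphism
provided the $n$-primary torsion in $K_* (A)$ has finite exponent,
in particular whenever $K_* (A)$ is finitely generated.

For every $n \geq 2$ we give an example, with finite K-groups, in which
every periodic automorphism in the class $x$ has order divisible
by~$n^3$. Thus the bound $p^3$ is sharp, and actions of finite cyclic
groups on total K-theory need not lift.
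\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A Kirchberg algebra is a separable nuclear C*-algebra which is simple and
purely infinite. We call it a UCT Kirchberg algebra if it satisfies the
Universal Coefficient Theorem. This paper is about finding periodic
automorphisms of such an algebra $A$ whose entire class in $KK (A, A)$,
and not only whose action on K-theory, is given in advance.

Benson, Kumjian, and Phillips~\cite{BKP} showed that if $A$ is unital and
$[1_A] = 0$, then every involution of $K_* (A)$ comes from an involution
of $A$. Spielberg~\cite{Sp} extended this to all prime orders and all UCT
Kirchberg algebras. Katsura~\cite{Ka} extended it to all finite orders,
and to finite groups with cyclic Sylow subgroups.
These theorems do not allow one to choose the KK-class of the lift.
However, it is the KK-class which classifies automorphisms. By the theorem
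of Kirchberg and Phillips (\cite{Kr}, \cite{Ph}), a KK-equivalence
between two nonunital Kirchberg algebras, or one between two unital
Kirchberg algebras which preserves the class of the identity, is the class
of an isomorphism, unique up to asymptotic unitary equivalence.
So we are asking whether an automorphism whose $n$-th power is
asymptotically inner is asymptotically unitarily equivalent to a periodic
automorphism, and if so, of what period.

When $K_* (A)$ is finitely generated, the invertible elements of
$KK (A, A)$ are the automorphisms of total K-theory~\cite{DL}.
Lifting without changing the order is then a case of the lifting problem
for the total invariant, which is Question~9.12 of~\cite{CGSTW} and
Problem~LII of~\cite{STW}.
Barlak and Szab\'{o}~\cite{BS} showed that an action of a finite group $G$
given at the level of KK-theory lifts when $A$ is unital and absorbs the
UHF algebra $M_{|G|^{\infty}}$; also see Corollary~9.14 of~\cite{CGSTW}.
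Under that hypothesis the cohomology groups which occur below vanish.
Actions of groups of prime order in the equivariant bootstrap class have
been classified by means of K\"{o}hler's invariant; see~\cite{Me}.
We do not use that classification.

Let $x \in KK (A, A)$ satisfy $x^n = 1$.
For $n$ equal to a prime $p$, Theorem~\ref{SameOrder} determines exactly
when $x$ is the class of an automorphism of order $p$. The condition is
that a certain invariant of $x$ come from a differential on the Tate
cohomology of $K_* (A)$, which in the unital case kills $[1_A]$.
The zero differential gives back the theorems of~\cite{BKP} and~\cite{Sp}.
The condition can fail. Our main result, Theorem~\ref{Main}, says that if
$A$ is nonunital or $[1_A] = 0$, then $x$ is nevertheless the class of an
automorphism of order $p^3$ for odd $p$, and of order $16$ for $p = 2$.
There is no restriction on the K-groups. The same theorem gives a periodic
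representative for every $n$, with an explicit period, when the
$n$-primary torsion in $K_* (A)$ has finite exponent.
Example~\ref{Cube} shows that for no $n \geq 2$ is there a bound smaller
than~$n^3$. Two cases are left open: we do not know whether $16$ can be
replaced by $8$, or whether a periodic representative always exists when
$n$ is composite and the $n$-primary torsion is unbounded.

As in~\cite{BKP}, where the idea is taken from Schochet~\cite{Sc},
we resolve the K-groups by direct sums of cyclic modules and take a
mapping cone. To control the KK-class we add off diagonal terms to the
attaching map. The invariant which they have to produce is the obstruction
class of Bentmann and Meyer~\cite{BM}, and the resolutions must be chosen
to fit it. Our tool for this is Lemma~\ref{Reduce}, which allows one to
replace a K-group $M$ by $p M$ at the cost of multiplying the period
by~$p$. Doing this once in each degree accounts for the exponent~$3$.
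The lemma is related to Katsura's permutation presentations~\cite{Ka2}.
It was suggested by the cluster tilting modules of~\cite{BIKR}, the
reduction of Iyama and Yoshino~\cite{IY}, and the d\'{e}calage
of~\cite{BO}, although we use no results from these sources.

Section~\ref{Sec:Mod} contains the algebra.
In Section~\ref{Sec:GRes} we realize the resolutions by $KU$-modules with
a group action. In Section~\ref{Sec:PI} we pass to Kirchberg algebras and
prove the two theorems. The lower bound is in Section~\ref{Sec:Ex}.
Throughout, $\Z_n$ means $\Z / n \Z$.

The hypothesis $[1_A] = 0$ of~\cite{BKP} turned out to be unnecessary for
lifting from K-theory. We end the introduction by showing that it cannot
be dropped from Theorem~\ref{Main}.

\begin{exa}\label{Unit}
Let $A$ be the unital UCT Kirchberg algebra with $K_0 (A) = \Z_p$,
generated by $[1_A]$, and $K_1 (A) = \Z$. Let $x = 1 + a$, where $a$ is a
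nonzero element of $\Ext_{\Z} (\Z_p, \Z) \subset KK (A, A)$.
Then $x^p = 1$ and $x$ fixes $[1_A]$.
Suppose that $x$ is the class of a periodic automorphism $\alpha$.
This automorphism acts on the mapping cone $C$ of $\C \to A$, and so on
the exact sequence
\[
0 \to \Z \to K_0 (C) \to \Z \to \Z_p \to 0,
\]
trivially on all terms but $K_0 (C)$. By Lemma~\ref{TwoExt} below, this
sequence represents $\pm a$, so the action on $K_0 (C) \cong \Z^2$ is not
trivial. Being unipotent, it has infinite order. This is a contradiction.
\end{exa}

\section{Modules over the group ring of a cyclic group}\label{Sec:Mod}

In this section we construct the resolutions which we need.
The modules being resolved are always countable, and the index $i$ runs
through $\Z_2$.

\begin{ntn}\label{Ntn}
Set $S = \Z [t, t^{-1}]$ and $s_n = 1 + t + \cdots + t^{n - 1}$, and let
$R_n = S / (t^n - 1)$ be the group ring of $\Z_n$.
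For $f \in S$, set $T_f = S / (f)$, and let $M [f]$ be the kernel of $f$
on an $S$-module $M$. We write $M^{(\infty)}$ for the direct sum of
countably infinitely many copies of $M$.
A {\emph{lattice}} is an $S$-module which is free as a $\Z$-module,
not necessarily of finite rank.
We let $t$ act on $\Hom_{\Z} (M, M')$ and $\Ext_{\Z} (M, M')$ by
conjugation.
\end{ntn}

We use the standard exact sequence
\begin{multline*}
\Hom_{\Z} (M, M') \xrightarrow{t - 1} \Hom_{\Z} (M, M')
 \to \Ext^1_S (M, M') \\
 \to \Ext_{\Z} (M, M') \xrightarrow{t - 1} \Ext_{\Z} (M, M')
 \to \Ext^2_S (M, M') \to 0.
\end{multline*}
We say that an element of $\Ext_{\Z} (M, M')$ {\emph{represents}} its
image in $\Ext^2_S (M, M')$.
If $P$ is a lattice, then $\Ext^2_S (P, M') = 0$, and every class in
$\Ext^1_S (P, M')$ comes from some $h \in \Hom_{\Z} (P, M')$.
The corresponding extension is $M' \oplus P$, with the generator acting
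as $(1 + h) t$.
Suppose $0 \to P^1 \to P^0 \to M \to 0$ is a resolution by lattices.
Then $h \in \Hom_{\Z} (P^1, M')$ also defines an element of
$\Ext_{\Z} (M, M')$, and we fix the signs so that this element represents
the splice of the extension with the resolution.
If $Q \to M'$ is a surjective module homomorphism, then splicing and
pushing forward give a surjection
\begin{equation}\label{Eq:Splice}
\Ext^1_S (P^1, Q) \longrightarrow \Ext^2_S (M, M').
\end{equation}

\begin{dfn}\label{Cellular}
A {\emph{pair}} $(M, e)$ consists of countable $S$-modules $M_0$ and $M_1$
and classes $e_i \in \Ext^2_S (M_i, M_{i + 1})$.
Let $g$ be a product of distinct cyclotomic polynomials.
A {\emph{$g$-cell module}} is a countable direct sum of modules $T_f$, for
monic divisors $f$ of $g$. The pair $(M, e)$ is {\emph{$g$-cellular}} if
there are resolutions
\[
0 \to P^1_i \to P^0_i \to M_i \to 0
\]
by $g$-cell modules such that each $e_i$ is the image
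under~(\ref{Eq:Splice}) of a torsion element of
$\Ext^1_S (P^1_i, P^0_{i + 1})$.
\end{dfn}

For $\nu \in S$, the {\emph{reduction of $(M, e)$ by $\nu$ in degree $0$}}
is the following pair $(M', e')$. Its modules are $M_0' = \nu M_0$ and
$M_1' = M_1$. The class $e_0'$ is the restriction of $e_0$ to $\nu M_0$,
and $e_1'$ is the image of $e_1$ under $\nu \colon M_0 \to \nu M_0$.
Reduction in degree $1$ is defined symmetrically.

\begin{lem}\label{Reduce}
Let $g$ and $\nu$ be monic polynomials such that $g \nu$ is a product of
distinct cyclotomic polynomials. If the reduction of $(M, e)$ by $\nu$ in
one of the two degrees is $g$-cellular, then $(M, e)$ is $g \nu$-cellular.
\end{lem}

\begin{proof}
We may assume that the degree is $0$. Reduction by a product is the
composite of the reductions by its factors, so we may also assume that
$\nu$ is irreducible. Then $T_{\nu}$ is a Dedekind domain.
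Let $L^1 \to L^0$ and $Q^1 \to Q^0$ be the given resolutions of $\nu M_0$
and $M_1$.

We first construct a resolution of $M_0$.
Write $L^0 = \bigoplus_j T_{f_j}$, and write the image of the $j$-th
generator as $\nu y_j$ with $y_j \in M_0$. Then $f_j \nu y_j = 0$. Set
\[
P^0 = T_{\nu}^{(\infty)} \oplus \bigoplus_j T_{f_j \nu}.
\]
Map the first summand onto $M_0 [\nu]$, and map the generator of
$T_{f_j \nu}$ to $y_j$. This gives a surjection $P^0 \to M_0$ whose
restriction to $\nu P^0 \cong L^0$ is the given map.
Let $P^1$ be its kernel.
If $y \in P^0$ and $\nu y \in P^1$, then $y$ maps into $M_0 [\nu]$, so
$y \in P^1 + P^0 [\nu]$. Therefore
$\nu P^1 = P^1 \cap \nu P^0 = L^1$, and
\begin{equation}\label{Eq:ModNu}
0 \to P^1 / \nu P^1 \to P^0 / \nu P^0 \to M_0 / \nu M_0 \to 0
\end{equation}
is exact. The middle term is free over $T_{\nu}$, so the first term is
projective over $T_{\nu}$. In particular, both are lattices.

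Since $\nu P^1 = L^1$ is a $g$-cell module, the same construction gives a
$g \nu$-cell module $U$ and a surjection $U \to P^1$ which restricts to an
isomorphism $\nu U \to \nu P^1$. Its kernel $J$ meets $\nu U$ trivially,
so that $0 \to J \to U / \nu U \to P^1 / \nu P^1 \to 0$ is exact.
This sequence splits. Hence $J$ is a projective $T_{\nu}$-module, and
there is a retraction $U \to U / \nu U \to J$.
Thus $U \cong P^1 \oplus J$. The Eilenberg swindle gives
$J \oplus T_{\nu}^{(\infty)} \cong T_{\nu}^{(\infty)}$, so
$P^1 \oplus T_{\nu}^{(\infty)}$ is a $g \nu$-cell module.
We add $T_{\nu}^{(\infty)}$ to both $P^1$ and $P^0$.
They are now both $g \nu$-cell modules, and they retain the properties
above.

Next we consider $e_0$. An $S$-module killed by both $\nu$ and $g$ is
killed by their resultant, which is a nonzero integer.
So the first term of the exact sequence
\[
\Ext^1_S (P^1 / \nu P^1, Q^0) \to \Ext^1_S (P^1, Q^0)
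 \to \Ext^1_S (L^1, Q^0) \to 0
\]
is a torsion group. The torsion element of the last term which maps to
$e_0'$ therefore lifts to a torsion element $h$ of the middle term.
The difference between $e_0$ and the image of $h$ restricts to zero on
$\nu M_0$, so it comes from $\Ext^2_S (M_0 / \nu M_0, M_1)$.
By~(\ref{Eq:Splice}), applied to the resolution~(\ref{Eq:ModNu}), it comes
from the first term of the sequence. Thus $e_0$ is the image of a torsion
element.

For $e_1$, use the exact sequence
\[
\Ext^1_S (Q^1, P^0 [\nu]) \to \Ext^1_S (Q^1, P^0)
 \to \Ext^1_S (Q^1, L^0) \to 0
\]
induced by $\nu \colon P^0 \to L^0$. Again the first term is a torsion
group, so the torsion element which maps to $e_1'$ has a torsion lift.
The image of this lift differs from $e_1$ by a class coming from
$\Ext^2_S (M_1, M_0 [\nu])$. Since $P^0 [\nu] \to M_0 [\nu]$ is
surjective, this class comes from the first term.
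\end{proof}

For an integer $m \geq 1$, let $(m M, e^{(m)})$ denote the result of
reducing $(M, e)$ by $m$ in both degrees.

\begin{lem}\label{ReduceTwice}
Suppose that $t^n = 1$ on $M$ and that $(m M, e^{(m)})$ is
$(t^n - 1)$-cellular. Then $(M, e)$ is $(t^{n m^2} - 1)$-cellular.
\end{lem}

\begin{proof}
The polynomials $(t^{n m} - 1) / (t^n - 1)$ and
$(t^{n m^2} - 1) / (t^{n m} - 1)$ both act on $M$ as multiplication by
$m$. Apply Lemma~\ref{Reduce} with one of them in each degree.
\end{proof}

\begin{prp}\label{Torsion}
Let $(M, e)$ be a pair such that $t^n = 1$ on $M$, and let
$a_i \in \Ext_{\Z} (M_i, M_{i + 1})$ represent $e_i$. Let $m \geq 1$.
\begin{itemize}
\item[(1)]
If $m a_i = 0$ for both $i$, then $(M, e)$ is
$(t^{n m^2} - 1)$-cellular.
\item[(2)]
Suppose $s_n a_i = 0$ for both $i$, and $m$ kills every element of $M$
which is killed by a power of $n$. Then $(M, e)$ is
$(t^{n^3 m^2} - 1)$-cellular.
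\end{itemize}
\end{prp}

\begin{proof}
For~(1), we claim that $e^{(m)} = 0$.
Write $M_i = F^0 / F^1$ with $F^0$ free abelian, and let $a_i$ be given by
$h \colon F^1 \to M_{i + 1}$. Then $m h$ extends to some
$u \colon F^0 \to M_{i + 1}$.
Multiplication by $m$ presents $m M_i$ as the quotient of $F^0$ by
$F' = \{ y \in F^0 \colon m y \in F^1 \}$.
In this presentation, the image of $a_i$ in
$\Ext_{\Z} (m M_i, m M_{i + 1})$ is given by the map
$y \mapsto m h (m y) = m u (y)$ on $F'$.
This map extends to a map $F^0 \to m M_{i + 1}$, which proves the claim.

Every countable $R_n$-module has a resolution as in
Definition~\ref{Cellular} by $(t^n - 1)$-cell modules.
Indeed, regard it as a pair concentrated in degree $0$, and apply
Lemma~\ref{Reduce} with $g = 1$ and $\nu = t^n - 1$.
So $(m M, 0)$ is $(t^n - 1)$-cellular, and Lemma~\ref{ReduceTwice}
applies.

For~(2), the $n$-primary torsion subgroup of $M_i$ is pure and of finite
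exponent, hence a direct summand as an abelian group.
A complement has no $n$-torsion, so
$m \Ext_{\Z} (M_i, M_{i + 1})$ is $n$-divisible.
Choose $b_i$ with $m a_i = m n b_i$. Write $n - s_n = (t - 1) \kappa$ with
$\kappa \in S$. Then $a_i' = a_i - (t - 1) \kappa b_i$ represents $e_i$.
Since $n a_i = (t - 1) \kappa a_i$, we have
$m n a_i' = (t - 1) \kappa (m a_i - m n b_i) = 0$.
Now apply~(1) with $m n$ in place of $m$.
\end{proof}

For the rest of this section, $p$ is a prime. Our aim is to remove the
hypothesis on the torsion when $n = p$.
The Tate cohomology of an $R_p$-module $M$ is the $\Z_2$-graded vector
space
\[
\Hh (M) = M [t - 1] / s_p M \, \oplus \, M [s_p] / (t - 1) M
\]
over $\Z_p$. Its summands are $M [f] / f' M$, where
$\{ f, f' \} = \{ t - 1, \, s_p \}$.
A class $k \in \Ext^2_{R_p} (M, M')$, given by an exact sequence
$0 \to M' \to B \to F \to M \to 0$, induces a degree preserving map
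$k_* \colon \Hh (M) \to \Hh (M')$, the composite of the two connecting
maps. To compute it on $y \in M [f]$, lift $y$ to $r \in F$, lift $f r$ to
$b \in B$, and take $f' b \in M' [f]$.

\begin{lem}\label{Differential}
Let $(M, e)$ be a pair such that $t^p = 1$ on $M$. Suppose that the $e_i$
are the images of classes $k_i \in \Ext^2_{R_p} (M_i, M_{i + 1})$ with
$(k_{i + 1})_* (k_i)_* = 0$ for both $i$.
Then $(M, e)$ is $(t^p - 1)$-cellular.
Moreover, the resolutions can be chosen so that every $v \in M_0 [t - 1]$
whose class is killed by $(k_0)_*$ lifts to $P^0_0 [t - 1]$.
\end{lem}

\begin{proof}
Every $R_p$-lattice is a direct sum of lattices of finite rank
(\cite{BCK}; for $p = 2$ see also~\cite{BKP}).
An indecomposable one of finite rank is $\Z$, or an ideal in $T_{s_p}$, or
projective (Theorem~74.3 of~\cite{CR}).
So every countable $R_p$-lattice $P$ is a summand of
$U = (T_{t - 1} \oplus T_{s_p} \oplus R_p)^{(\infty)}$, and
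$P \oplus U \cong U$.

For such $P$, taking connecting maps identifies $\Ext^1_{R_p} (P, M')$
with the space of degree reversing linear maps $\Hh (P) \to \Hh (M')$.
It suffices to check this for the three cyclic modules.
For $R_p$, both sides vanish. For $T_f$ with $f \in \{ t - 1, \, s_p \}$,
both sides are $M' [f'] / f M'$.
By dimension shifting, a class $k \in \Ext^2_{R_p} (M, M')$ is determined
by~$k_*$.

Choose a homogeneous basis of $V_i = \Ker ( (k_i)_* )$.
Let $P^0_i$ be the direct sum of a copy of $T_{t - 1}$ or $T_{s_p}$ for
each basis element, with generator mapped to a representative of that
element, and a countable free $R_p$-module mapped onto $M_i$.
Let $P^1_i$ be the kernel of $P^0_i \to M_i$.
Then $\Hh (P^0_i) \cong V_i$, and the connecting map identifies
$\Hh (M_i) / V_i$ with $\Hh (P^1_i)$.
By hypothesis, $(k_i)_*$ factors through a map
$\Hh (M_i) / V_i \to V_{i + 1}$. This map comes from an element of
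$\Ext^1_{R_p} (P^1_i, P^0_{i + 1})$, which is killed by $p$ and whose
image in $\Ext^2_{R_p} (M_i, M_{i + 1})$ is $k_i$.
Adding $U$ to both $P^1_i$ and $P^0_i$ makes them cell modules.

Finally, an element $v$ as in the statement lifts to $P^0_0 [t - 1]$
modulo $s_p M_0$, and the elements of $s_p M_0$ lift as well.
\end{proof}

The next lemma is the main step. It shows that, for odd $p$, reduction
by $p$ creates the differential needed in Lemma~\ref{Differential}.

\begin{lem}\label{Square}
Let $(M, e)$ be a pair such that $t^p = 1$ on $M$, and suppose that each
$e_i$ has a representative $a_i$ with $s_p a_i = 0$.
Then there are classes $k_i \in \Ext^2_{R_p} (p M_i, p M_{i + 1})$ with
images $e^{(p)}_i$, and module endomorphisms $\theta_i$ of $p M_i$, such
that $(k_{i + 1})_* (k_i)_* = (\theta_i)_*$.
If $p$ is odd, then $(\theta_i)_* = 0$.
\end{lem}

\begin{proof}
Choose resolutions $0 \to L^1_i \to L^0_i \to M_i \to 0$ by countable
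$R_p$-lattices, and let $a_i$ be given by
$h_i \in \Hom_{\Z} (L^1_i, L^0_{i + 1})$.
Define a $\Z_2$-graded complex by $C_i = L^0_i \oplus L^1_{i - 1}$, with
differential $d$ which is the inclusion $L^1_i \to L^0_i$ on $L^1_i$ and
is zero on $L^0_i$. Extend the $h_i$ by zero to a degree preserving map
$h$ on $C$. Then $\alpha = (1 + h) t$ is an automorphism of the complex,
and $\alpha^p = 1 + s_p h$.
From now on we regard $C$ as a complex of $S$-modules by means of
$\alpha$. Its homology is $M$, and the class of the exact sequence
\begin{equation}\label{Eq:Cx}
0 \to M_{i + 1} \to C_{i + 1} / d C_i
 \xrightarrow{d} \Ker (d |_{C_i}) \to M_i \to 0
\end{equation}
is $e_i$. The relation $s_p a_i = 0$ says that $s_p h_i$ is the sum of the
restriction of a map $L^0_i \to L^0_{i + 1}$ and a map
$L^1_i \to L^1_{i + 1}$. These maps together form a $\Z$-linear map $u$ on
$C$, of odd degree, such that
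\[
\alpha^p - 1 = d u + u d.
\]

We now replace $u$ by an $S$-linear homotopy, at the cost of a factor~$p$.
Set $u_j = \alpha^j u \alpha^{-j}$ and
${\overline{u}} = \sum_{j = 0}^{p - 1} u_j$.
Then $d u_j + u_j d = \alpha^p - 1$ for all $j$, and
\begin{equation}\label{Eq:Comm}
\alpha {\overline{u}} \alpha^{-1} - {\overline{u}} = u_p - u_0
 = (d u^2 - u^2 d) \alpha^{-p}.
\end{equation}
Let $D = (C \otimes_{\Z} S) \oplus (C \otimes_{\Z} S)$, with the grading
reversed on the second summand and with $t$ acting on the factors $S$.
Set $q = \sum_{j = 0}^{p - 1} t^j \alpha^{p - 1 - j}$, and define
$S$-linear maps on $D$ by
\[
\partial = \begin{pmatrix} d & t - \alpha \\ 0 & - d \end{pmatrix}
\qquad {\mbox{and}} \qquad
\sigma = \begin{pmatrix} {\overline{u}} & - u^2 \alpha^{1 - p} \\
 p q & - {\overline{u}} \end{pmatrix}.
\]
The map $D \to C$ which sends $c \otimes t^j$ in the first summand to
$\alpha^j c$, and kills the second summand, is an $S$-linear
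quasi-isomorphism. So the analog of~(\ref{Eq:Cx}) for $(D, \partial)$ also
has class $e_i$. Using~(\ref{Eq:Comm}) and
$(t - \alpha) q = t^p - \alpha^p$, one computes
\[
\partial \sigma + \sigma \partial = p (t^p - 1).
\]
It follows that $\sigma^2$ commutes with $\partial$. Let $\theta$ be the
module endomorphism of $M$ which it induces, and let $\theta_i$ be the
restriction of $\theta$ to $p M_i$.
On cycles of $C$, the map $\theta$ is given by
\[
{\overline{u}}^2 - p \sum_{j = 0}^{p - 1} u_j^2
 = - \sum_{0 \leq j < l < p} (u_j - u_l)^2.
\]
Each $u_j - u_l$ anticommutes with $d$, and so induces a $\Z$-linear
endomorphism $z_{j, l}$ of~$M$. We have
$t z_{j, l} t^{-1} = z_{j + 1, \, l + 1}$, and by~(\ref{Eq:Comm}) the map
$z_{j, l}$ depends only on $j$ and $l$ modulo $p$.
If $p$ is odd, then $\Z_p$ acts freely on its two element subsets.
In this case $\theta$ is $s_p$ times a $\Z$-linear endomorphism of $M$.
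The same is then true of $\theta_i$, whence $(\theta_i)_* = 0$.

Next we define $k_i$. Choose a free $S$-module $F$ and a surjection
$\gamma$ from $F$ to the cycles of $D_i$. Set
\[
E = \{ (w, r) \in (D_{i + 1} / \partial D_i) \oplus F \colon
 \partial w = p \gamma (r) \}.
\]
There is an exact sequence $0 \to M_{i + 1} \to E \to F \to p M_i \to 0$,
in which $r \in F$ is sent to $p [\gamma (r)]$. It maps to the analog
of~(\ref{Eq:Cx}) for $D$, so its class is the restriction of $e_i$.
Define $\lambda \colon F \to E$ by
$\lambda (r) = (\sigma \gamma (r), \, (t^p - 1) r)$, and set
$B = E / (M_{i + 1} [p] + \lambda (F))$.
Identify $M_{i + 1} / M_{i + 1} [p]$ with $p M_{i + 1}$.
Since $t^p - 1$ is injective on $F$, we get an exact sequence
\[
0 \to p M_{i + 1} \to B \to F / (t^p - 1) F \to p M_i \to 0,
\]
whose class is $e_i^{(p)}$. For $(w, r) \in E$, we have
\[
(t^p - 1) (w, r) - \lambda (r)
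 = \big( (t^p - 1) w - \sigma \gamma (r), \, 0 \big).
\]
This element is in $M_{i + 1} [p]$, because
$p (t^p - 1) w - \sigma \partial w = \partial \sigma w$.
So $B$ is an $R_p$-module, and we take $k_i$ to be the class of the
sequence over $R_p$.

It remains to compute the composite.
Let $\{ f, f' \} = \{ t - 1, \, s_p \}$, and let $y \in (p M_i) [f]$.
Choose a cycle $c \in D_i$ with $y = p [c]$, and choose $w$ with
$\partial w = p f c$. The construction of $B$ shows that $(k_i)_* y$ is
the class of $p [c']$, where $c' = f' w - \sigma c$. Now
\[
p f c' = p (t^p - 1) w - \sigma \partial w = \partial \sigma w.
\]
Applying the same rule again, we find that $(k_{i + 1})_* (k_i)_* y$ is
the class of
$p [f' \sigma w - \sigma c'] = p [\sigma^2 c] = \theta_i (y)$.
\end{proof}

\begin{prp}\label{Prime}
Let $(M, e)$ be as in Lemma~\ref{Square}. Then $(M, e)$ is
$(t^{p^3} - 1)$-cellular if $p$ is odd, and $(t^{16} - 1)$-cellular if
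$p = 2$.
\end{prp}

\begin{proof}
For odd $p$, combine Lemmas~\ref{Square}, \ref{Differential},
and~\ref{ReduceTwice}.

Let $p = 2$, and reduce $(2 M, e^{(2)})$ once more by $2$ in degree $0$.
Let $\iota \colon 4 M_0 \to 2 M_0$ be the inclusion, and let
$\pi \colon 2 M_0 \to 4 M_0$ be multiplication by $2$.
The classes of the new pair come from $k_0 \circ \iota$ and
$\pi \circ k_1$. On Tate cohomology, their composites are
$(k_0)_* (\iota \pi)_* (k_1)_*$ and $(\pi \theta_0 \iota)_*$.
Both vanish, since $\iota \pi$ and $\pi \theta_0 \iota$ are each twice a
module endomorphism. So the new pair is $(t^2 - 1)$-cellular.
It is obtained from $(M, e)$ by three reductions by $2$, and each of
$t^2 + 1$, $t^4 + 1$, and $t^8 + 1$ acts on $M$ as $2$.
Apply Lemma~\ref{Reduce} three times.
\end{proof}

\section{Geometric resolution}\label{Sec:GRes}

In this section we show that a $(t^N - 1)$-cellular pair comes from an
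action of $\Z_N$, and we find a condition which every action satisfies.
We work with module spectra over the complex K-theory spectrum $KU$,
always with countable homotopy groups.
Realizing modules over group rings in this setting was considered by
Treumann~\cite{Tr}.

The K-groups of a C*-algebra $A$ are the homotopy groups of a $KU$-module
$\bK (A)$, which depends functorially on $A$.
If $A$ and $B$ are separable and $A$ satisfies the UCT, then $KK (A, B)$
is the group $[\bK (A), \bK (B)]$ of morphisms in the homotopy category of
$KU$-modules~\cite{DEKM}. The Universal Coefficient Theorem holds in this
category in its usual form. In particular, a $KU$-module $X$ with
$\pi_i X = M_i$ splits as $X_0 \oplus X_1$, where $X_i$ has homotopy only
in degrees congruent to $i$ modulo $2$, and
\[
[X_i, X_i] = \Hom_{\Z} (M_i, M_i), \qquad
[X_i, X_{i + 1}] = \Ext_{\Z} (M_i, M_{i + 1}).
\]
The product of two off diagonal elements of $[X, X]$ is zero.
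An invertible element $x \in [X, X]$ can thus be written as
$x = (1 + a) t$, with $t$ diagonal and $a = (a_0, a_1)$ off diagonal.
We regard $M_i$ as an $S$-module by means of $t$, and let $e_i$ be the
class represented by $a_i$. We call $(M, e)$ the {\emph{pair of $x$}}.
Up to sign, $e$ is the obstruction class of~\cite{BM}.

\begin{lem}\label{Conj}
The pair of $x$ does not depend on the splitting.
We have $x^n = 1$ if and only if $t^n = 1$ on $M$ and $s_n a = 0$.
Any isomorphism from the pair of $x \in [X, X]$ to the pair of
$x' \in [X', X']$ is induced by an isomorphism $X \to X'$ which carries
$x$ to $x'$.
\end{lem}

\begin{proof}
We have $x^n = (1 + s_n a) t^n$. Changing the splitting amounts to
conjugating by $1 + b$ with $b$ off diagonal, and this replaces $a$ by
$a + (1 - t) b$. For the last statement, lift the given isomorphism
diagonally, and then conjugate by a suitable $1 + b$.
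\end{proof}

Fix $N$, and set $G = \Z_N$. Let $\cK$ be the homotopy category of
$KU$-modules with an action of $G$, that is, of functors from $B G$ to the
$\infty$-category of $KU$-modules. It is triangulated, and a morphism is
invertible if it is an isomorphism on homotopy groups.
The pair of an object of $\cK$ is by definition the pair of the generator
of $G$. The signs $\pm$ below depend only on conventions.
They are harmless, since none of our conditions on a pair is affected by
changing the sign of $e_0$ or of $e_1$.

\begin{lem}\label{TwoExt}
Let $Y \to F \to X \to \Sigma Y$ be an exact triangle in $\cK$, and let
$(M, e)$ be the pair of $X$. Suppose that $\pi_1 F = 0$, that $\pi_0 F$ is
a lattice, and that $\pi_0 F \to M_0$ is surjective.
Then $\pi_1 Y = 0$, and the exact sequence
\[
0 \to M_1 \to \pi_0 Y \to \pi_0 F \to M_0 \to 0
\]
has class $\pm e_0$ in $\Ext^2_S (M_0, M_1)$.
\end{lem}

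\begin{proof}
Only the class needs to be identified.
Let $L$ be the kernel of $\pi_0 F \to M_0$, and let
$\xi \in \Ext_{\Z} (M_0, L)$ be the corresponding extension class.
Forget the actions. Since $\pi_0 F$ is free, $F \to X$ factors through
$X_0$. So the triangle is the direct sum of the triangle on $F \to X_0$
and the triangle on $0 \to X_1$. This gives a $\Z$-linear section
$j \colon L \to \pi_0 Y$, and the components of $X \to \Sigma Y$ are
$\pm j_* \xi \in \Ext_{\Z} (M_0, \pi_0 Y)$ and the inclusion
$\iota \colon M_1 \to \pi_0 Y$.
Since $X \to \Sigma Y$ commutes with the generator of $G$, we get
$\iota_* a_0 = \pm (t j t^{-1} - j)_* \xi$.
Write $t j t^{-1} - j = \iota h$ with $h \colon L \to M_1$.
As $\iota$ is split injective over $\Z$, it follows that
$a_0 = \pm h_* \xi$. On the other hand, $\pi_0 Y$ is the extension of $L$
by $M_1$ which corresponds to $h$.
\end{proof}

\begin{lem}\label{Necessary}
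Let $X$ be an object of $\cK$, with pair $(M, e)$.
Then the $e_i$ are the images of classes
$k_i \in \Ext^2_{R_N} (M_i, M_{i + 1})$ such that, for every subgroup
$H \subset G$ and both~$i$, the composite
\[
\Hh^* (H, M_i) \xrightarrow{(k_i)_*} \Hh^{* + 2} (H, M_{i + 1})
 \xrightarrow{(k_{i + 1})_*} \Hh^{* + 4} (H, M_i)
\]
on Tate cohomology is zero. If $v \in M_0$ is the image of $1$ under a
morphism $KU \to X$ in $\cK$, with trivial action on $KU$, then $(k_0)_*$
kills the class of $v$.
\end{lem}

\begin{proof}
In Lemma~\ref{TwoExt}, take for $F$ a countable direct sum of copies of
the free object $KU [G]$. Let $k_0$ be the class of the resulting sequence
over $R_N$, with the appropriate sign.
Define $k_1$ in the same way, using $\Sigma^{-1} X$.

Regard $X$ as a spectrum with an action of $G$, and write ${\mathrm{H}} M$
for the Eilenberg--Mac~Lane spectrum of a module $M$.
Since $\pi_1 Y = \pi_1 F = 0$, the Postnikov section of $X$ in degrees $0$
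and $1$ is the cone of
${\mathrm{H}} (\pi_0 Y) \to {\mathrm{H}} (\pi_0 F)$.
By periodicity the analogous statement holds in any two consecutive
degrees. Thus the maps ${\mathrm{H}} M_i \to \Sigma^2 {\mathrm{H}} M_{i + 1}$
between consecutive layers of the Postnikov tower are given by $\pm k_i$.
In any tower, the composite of two consecutive such maps is zero.
Taking Tate cohomology gives the first statement.
An element $v$ as in the statement lifts to a homotopy fixed point of the
Postnikov section, so its image in $H^2 (G, M_1)$ is zero.
\end{proof}

We turn to the construction of actions. Say that $X$ {\emph{realizes}} an
$R_N$-module $P$ if $\pi_0 X \cong P$ and $\pi_1 X = 0$.
If $X$ realizes $P$ and $Y$ realizes $Q$, then $\pi_0$ of the fiber of a
morphism $X \to \Sigma Y$ is an extension of $P$ by $Q$.
We call its class in $\Ext^1_S (P, Q)$ the class of the morphism.
It is natural in $X$ and $Y$.

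\begin{lem}\label{Cells}
The $(t^N - 1)$-cell modules $P$ have realizations $X_P$, with
$X_{\Z} = KU$, such that for any two of them, $P$ and $Q$:
\begin{itemize}
\item[(1)]
Every homomorphism $P \to Q$ is induced by a morphism $X_P \to X_Q$.
\item[(2)]
Every torsion element of $\Ext^1_S (P, Q)$ is the class of a morphism
$X_P \to \Sigma X_Q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f$ and $g$ be monic divisors of $t^N - 1$, and suppose first that one
of them divides the other. Set $f' = (t^N - 1) / f$.
The periodic free resolution of $T_f$ shows that for odd $s$ we have
\[
H^s (G, \Hom_{\Z} (T_f, T_g)) = \Ext^s_{R_N} (T_f, T_g)
 = T_g [f'] / f T_g.
\]
Since $f$ and $f'$ have no common factor, $T_g [f']$ is zero if $g$
divides $f$, and is $f T_g$ if $f$ divides $g$. So these groups vanish.
Let $X$ and $Y$ be any realizations of $T_f$ and $T_g$.
The space of $KU$-module maps from $X$ to $Y$ has homotopy groups
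$\Hom_{\Z} (T_f, T_g)$ in even degrees and zero in odd degrees.
The obstructions to finding a homotopy fixed point in an invariant
component lie in the groups just computed.
Therefore every homomorphism $T_f \to T_g$ is induced by a morphism
$X \to Y$. In particular, a realization of $T_f$ is unique up to
isomorphism.

Call $f$ good if $T_f$ has a realization. If $f$ and $g$ are good and $g$
divides $f$, then the fiber of a lift of the quotient map $T_f \to T_g$
shows that $f / g$ is good. The permutation object $KU [\Z_d]$ shows that
$t^d - 1$ is good whenever $d$ divides $N$.
If $f$ and $g$ are good and have no common factor, then $(t^N - 1) / f$,
$(t^N - 1) / (f g)$, and $f g$ are good in turn.
By induction on $d$, the $d$-th cyclotomic polynomial is good for all $d$
dividing $N$. Hence all monic divisors of $t^N - 1$ are good.

Define $X_P$ by taking direct sums. The functors $\Hom_S (T_f, -)$ and
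$\Ext^1_S (T_f, -)$ commute with direct sums, so it suffices to prove~(1)
and~(2) for $P = T_f$ and $Q = T_g$.
Let $c$ be the monic greatest common divisor of $f$ and $g$.
Since $T_g$ is torsion free, any homomorphism $T_f \to T_g$ factors
through $T_c$. So~(1) follows from the first paragraph.

For~(2), write $f = c f_0$. Then $f_0 g$ divides $t^N - 1$.
The torsion subgroup of $\Ext^1_S (T_f, T_g) = T_g / f T_g$ is
$c T_g / f T_g$. This is the image of
$\Ext^1_S (T_{f_0}, T_g) = T_g / f_0 T_g$ under pullback along the
quotient map $T_f \to T_{f_0}$. Every element of the latter group is the
pushout of
\[
0 \to T_g \xrightarrow{f_0} T_{f_0 g} \to T_{f_0} \to 0
\]
along an endomorphism of $T_g$. This extension is the class of a morphism,
as one sees by completing a lift of $T_{f_0 g} \to T_{f_0}$ to a triangle.
Now~(2) follows from~(1) and naturality.
\end{proof}

\begin{prp}\label{Realize}
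Let $(M, e)$ be $(t^N - 1)$-cellular, with resolutions as in
Definition~\ref{Cellular}. Then $(M, e)$ is the pair of an object $X$ of
$\cK$. Every element of $M_0$ which lifts to $P^0_0 [t - 1]$ is the image
of $1$ under a morphism $KU \to X$.
\end{prp}

\begin{proof}
Write $X^j_i$ for the realization of $P^j_i$. By Lemma~\ref{Cells}, there
are morphisms $d_i \colon X^1_i \to X^0_i$ which induce the inclusions,
and morphisms $h_i \colon X^1_i \to \Sigma X^0_{i + 1}$ whose classes map
to $e_i$. Using Bott periodicity, let $X$ be the cone of
\[
\begin{pmatrix} d_0 & \Sigma h_1 \\ h_0 & \Sigma d_1 \end{pmatrix}
 \colon X^1_0 \oplus \Sigma X^1_1 \longrightarrow
 X^0_0 \oplus \Sigma X^0_1.
\]
The off diagonal entries are zero on homotopy groups, so $\pi_i X = M_i$.

Apply Lemma~\ref{TwoExt} to $X^0_0 \to X$. By the octahedral axiom, its
fiber $Y$ is the fiber of
$(h_0, \Sigma d_1) \colon X^1_0 \oplus \Sigma X^1_1 \to \Sigma X^0_1$.
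Comparison with the fiber of $h_0$ shows that $\pi_0 Y$ is the extension
of $P^1_0$ by $M_1$ obtained by pushing the class of $h_0$ forward along
$P^0_1 \to M_1$. So the class of $X$ in degree $0$ is $\pm e_0$.
In the same way, its class in degree $1$ is $\pm e_1$.
We remove the signs by choosing the $h_i$ with classes of the opposite
sign where necessary.
The last statement follows from Lemma~\ref{Cells}(1) with $P = \Z$.
\end{proof}

\section{From $KU$-modules to Kirchberg algebras}\label{Sec:PI}

We now have actions on $KU$-modules, and we must convert them into actions
on Kirchberg algebras. We continue to write $G = \Z_N$.
We use two results of Gabe and Szab\'{o} (Theorems~D and~E of~\cite{GS}).
The first goes back to Kumjian's construction, which was also used
in~\cite{BKP}, and to Theorem~2.1 of~\cite{Me}.
\begin{itemize}
\item[(a)]
Every action of $G$ on a separable nuclear C*-algebra is
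$KK^G$-equivalent to a pointwise outer action on a stable Kirchberg
algebra.
\item[(b)]
Consider two pointwise outer actions of $G$ on Kirchberg algebras, of
which the second absorbs the trivial action on the compact operators.
Then every $KK^G$-class from the first to the second is represented by an
embedding which is equivariant for a cocycle perturbation of the second
action.
\end{itemize}
It follows that the cone of a morphism in $KK^G$ between nuclear algebras
can be taken to be nuclear, since up to isomorphism it is the mapping cone
of an equivariant homomorphism between Kirchberg algebras.

\begin{lem}\label{ToAlg}
Let $X$ be an object of $\cK$. Then there is a pointwise outer action of
$G$ on a stable UCT Kirchberg algebra $B$ such that $\bK (B) \cong X$ in
$\cK$. If $v \in \pi_0 X$ is the image of $1$ under a morphism $KU \to X$,
then we can instead take $B$ to be unital, with $[1_B]$ corresponding
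to~$v$.
\end{lem}

\begin{proof}
The functor $\bK$ induces a triangulated functor $KK^G \to \cK$ which
preserves countable direct sums (see~\cite{BEL}).
It sends $C (G)$ to $KU [G]$, and both of these objects corepresent the
ordinary $K_0$-group. Let $\cT$ be the class of separable nuclear
$G$-algebras obtained from $C (G)$ by taking suspensions, countable direct
sums, and cones, the cones being chosen nuclear.
These algebras satisfy the UCT. By the Five Lemma, for $Y \in \cT$ and any
separable $G$-algebra $Z$, the functor $\bK$ maps $KK^G (Y, Z)$
bijectively to the morphisms from $\bK (Y)$ to $\bK (Z)$ in $\cK$.

Since $\pi_* X$ is countable, $X$ is the homotopy direct limit of a
sequence which starts with $0$ and in which each term is obtained from the
previous one by attaching countably many suspensions of $KU [G]$.
A homotopy direct limit is a cone of a morphism between direct sums.
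So all these steps can be carried out in $\cT$, and there is $Y \in \cT$
with $\bK (Y) \cong X$. The first statement now follows from~(a).

For the second, also choose $P \in \cT$ with $\bK (P) \cong KU$.
The identity of $KU$ and the given morphism $KU \to X$ come from morphisms
$P \to \C$ and $P \to Y$ in $KK^G$. Let $Y'$ be their homotopy pushout.
It is nuclear and satisfies the UCT, the morphism $Y \to Y'$ is an
isomorphism on K-theory, and $v$ is in the image of
$KK^G (\C, Y') \to K_0 (Y')$.
Apply~(a) to $Y'$, obtaining $B'$.
The crossed product of $B'$ by $G$ is simple and purely infinite~\cite{KK},
and the fixed point algebra $(B')^G$ is a full corner in it.
So every element of $KK^G (\C, B')$ is the class of a nonzero invariant
projection in $B'$. Take for $B$ the corner of $B'$ given by such a
projection with class~$v$.
\end{proof}

For an invertible element $x \in KK (A, A)$, the pair of $x$ means the
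pair of the corresponding automorphism of $\bK (A)$.

\begin{prp}\label{Lift}
Let $A$ be a UCT Kirchberg algebra, and let $x \in KK (A, A)$ be
invertible. Suppose that the pair of $x$ is $(t^N - 1)$-cellular.
If $A$ is unital, suppose also that $[1_A]$ lifts to $P^0_0 [t - 1]$.
Then $x$ is the class of an automorphism of order $N$, which generates a
pointwise outer action of $\Z_N$.
\end{prp}

\begin{proof}
Proposition~\ref{Realize} and Lemma~\ref{ToAlg} give a UCT Kirchberg
algebra $B$, unital exactly when $A$ is, and a generator $\beta$ of a
pointwise outer action of $\Z_N$ on $B$. They also give an isomorphism
from the pair of $x$ to the pair of $[\beta]$, which in the unital case
sends $[1_A]$ to $[1_B]$. By Lemma~\ref{Conj}, it is induced by a
KK-equivalence which carries $x$ to $[\beta]$.
By the classification theorem, this equivalence is the class of an
isomorphism $\varphi \colon A \to B$.
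Take $\varphi^{-1} \circ \beta \circ \varphi$.
\end{proof}

\begin{thm}\label{SameOrder}
Let $A$ be a UCT Kirchberg algebra, let $p$ be a prime, and let
$x \in KK (A, A)$ satisfy $x^p = 1$. If $A$ is unital, assume that $x$
fixes $[1_A]$. Let $(M, e)$ be the pair of $x$.
Then the following are equivalent:
\begin{itemize}
\item[(1)]
There is $\alpha \in \Aut (A)$ with $\alpha^p = \id_A$ and $[\alpha] = x$.
\item[(2)]
There is an outer automorphism $\alpha$ of order $p$ with $[\alpha] = x$.
\item[(3)]
The $e_i$ are the images of classes
$k_i \in \Ext^2_{R_p} (K_i (A), K_{i + 1} (A))$ such that
$(k_1)_* (k_0)_* = 0$ and $(k_0)_* (k_1)_* = 0$ on Tate cohomology, and
such that, if $A$ is unital, $(k_0)_*$ kills the class of $[1_A]$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{Necessary}, applied to $\bK (A)$ and to the morphism induced by
$\C \to A$ in the unital case, shows that~(1) implies~(3).
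Lemma~\ref{Differential} and Proposition~\ref{Lift} show that~(3)
implies~(2). Clearly~(2) implies~(1).
\end{proof}

An automorphism of $K_* (A)$ of order $p$ is induced by a diagonal element
$x$, for which $x^p = 1$ and $e = 0$. Taking $k_0 = k_1 = 0$, we recover
the lifting theorems of~\cite{BKP} and~\cite{Sp}.

\begin{thm}\label{Main}
Let $A$ be a UCT Kirchberg algebra which is either nonunital or has
$[1_A] = 0$ in $K_0 (A)$. Let $x \in KK (A, A)$ satisfy $x^n = 1$.
Then $x$ is the class of an automorphism of $A$ of order $N$, generating a
pointwise outer action of $\Z_N$, in each of the following cases:
\begin{itemize}
\item[(1)]
$n$ is an odd prime, and $N = n^3$.
\item[(2)]
$n = 2$, and $N = 16$.
\item[(3)]
$n$ is arbitrary, $m \geq 1$ kills every element of $K_* (A)$ which is
killed by a power of $n$, and $N = n^3 m^2$.
\item[(4)]
$n$ is arbitrary, $x$ acts trivially on $K_* (A)$, and $N = n^2$.
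\end{itemize}
In particular, if $K_* (A)$ is finitely generated, then every invertible
element of finite order in $KK (A, A)$ is the class of an automorphism of
finite order.
\end{thm}

\begin{proof}
Write $x = (1 + a) t$. By Lemma~\ref{Conj}, we have $t^n = 1$ on $K_* (A)$
and $s_n a = 0$. In cases~(1) and~(2), the pair of $x$ is
$(t^N - 1)$-cellular by Proposition~\ref{Prime}.
In case~(3), this follows from Proposition~\ref{Torsion}(2).
In case~(4) we have $t = 1$ and $n a = 0$, so it follows from
Proposition~\ref{Torsion}(1), with $1$ in place of $n$ and $n$ in place of
$m$. Now apply Proposition~\ref{Lift}.
\end{proof}

\section{An explicit example}\label{Sec:Ex}

We finish by showing that the order may have to increase from $n$ to
$n^3$. For $n = 2$, the algebra below has
$K_0 (A) \cong K_1 (A) \cong \Z_8$, and $x$ acts on these groups as
multiplication by $5$ and by $3$.

\begin{exa}\label{Cube}
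Let $n \geq 2$. We construct a UCT Kirchberg algebra $A$ with finite
K-groups, and $x \in KK (A, A)$ with $x^n = 1$, such that every periodic
automorphism in the class $x$ has order divisible by $n^3$.
The algebra may be taken either to be stable or to be unital with
$[1_A] = 0$.

Set $q = n^3$ and $\tau = 1 + n^2$. Then $\tau$ has multiplicative order
$n$ modulo $q$, and $\tau^n = 1 + \rho q$ with
$\rho \equiv 1 \pmod{n}$. Set
\[
f_0 = t - \tau, \qquad f_1 = \frac{t^n - \tau^n}{t - \tau}, \qquad
M_i = S / (q, f_i).
\]
Thus $t^n - 1 = f_0 f_1 + \rho q$, so $t^n = 1$ on $M_i$.
The modules $M_0$ and $M_1$ are free over $\Z_q$, of ranks $1$ and
$n - 1$. Hence $\Ext_{\Z} (M_i, M_{i + 1})$ is naturally isomorphic to
$\Hom_{\Z} (M_i, M_{i + 1})$. On this group, $t$ acts by composition with
the endomorphism $\tau^{-1} t$ or $\tau t^{-1}$ of $M_1$.
Since $f_1 M_1 = 0$, it follows that $s_n$ kills both Ext groups.
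The Koszul resolution of $M_i$ gives
\[
\Ext^2_S (M_i, M_{i + 1}) \cong M_{i + 1} / f_i M_{i + 1}
 \cong S / (q, f_0, f_1) \cong \Z_n.
\]
Let $e_i$ be a generator of this group, and let $a_i$ represent it.
Choose $A$ with $K_i (A) = M_i$, and set $x = (1 + a) t$.
Then $x$ has order $n$, by Lemma~\ref{Conj}.

Suppose that $x$ is the class of an automorphism of finite order $N$.
Then $N = n m$ for some $m$, and we must show that $n^2$ divides $m$.
Let $k_0$ and $k_1$ be as in Lemma~\ref{Necessary}.
Let $H \subset \Z_N$ be the subgroup generated by $t^n$.
It has order $m$ and acts trivially on $M_i$, so its Tate cohomology in
even degrees is $M_i / m M_i$.

Represent $k_i$ by an exact sequence of $R_N$-modules
\[
0 \to M_{i + 1} \to B \to R_N \to M_i \to 0,
\]
in which $R_N \to M_i$ is the quotient map.
Lift $q$ and $f_i$ to elements $b$ and $c$ of $B$.
Then $\mu_i = f_i b - q c$ is in $M_{i + 1}$, and its class modulo
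$f_i M_{i + 1}$ is $\pm e_i$. Set $\nu = (t^N - 1) / (t^n - 1)$.
Since $f_{i + 1} c + \rho b$ lifts $t^n - 1$, the map
$(k_i)_* \colon M_i / m M_i \to M_{i + 1} / m M_{i + 1}$ sends $1$ to the
class of $w_i = \nu (f_{i + 1} c + \rho b)$. We have
\begin{equation}\label{Eq:W}
f_i w_i = \nu \big( (t^n - 1) c + \rho (f_i b - q c) \big)
 = m \rho \mu_i.
\end{equation}
Represent $w_1, \, \mu_1 \in M_0 = \Z_q$ by integers.
The relation $(k_0)_* (k_1)_* = 0$ gives $w_1 w_0 = m y$ for some
$y \in M_1$.

Suppose that there is a prime $l$, with $l$-adic valuation $v$, such that
$v (m) < 2 v (n)$. For $i = 1$, equation~(\ref{Eq:W}) reads
\[
n \tau^{n - 1} w_1 \equiv m \rho \mu_1 \pmod{n^3}.
\]
Here $\tau$, $\rho$, and $\mu_1$ are prime to $n$, so
$v (w_1) = v (m) - v (n) < v (n)$.
For $i = 0$, equation~(\ref{Eq:W}) gives
$m (w_1 \rho \mu_0 - f_0 y) = 0$ in $M_1$.
Since $M_1$ is free over $\Z_q$ and $v (q) - v (m) > v (n)$, the element
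$w_1 \rho \mu_0 - f_0 y$ is divisible by $l^{v (n)}$.
Pass to $M_1 / f_0 M_1 \cong \Z_n$, in which $\rho \mu_0$ is a generator.
We get $v (w_1) \geq v (n)$. This contradiction shows that $n^2$
divides~$m$.
\end{exa}

\begin{rmk}\label{Sharp}
By Example~\ref{Cube}, the number $N$ in Theorem~\ref{Main}(1) is the
smallest possible. The smallest possible number in Theorem~\ref{Main}(2)
is either $8$ or $16$.
Since the K-groups in the example are finite, $KK (A, A)$ is the
endomorphism ring of the total K-theory of $A$, by~\cite{DL}.
So for every $n \geq 2$ there is an action of $\Z_n$ on the total
invariant of a unital UCT Kirchberg algebra which does not lift to the
algebra, although by~\cite{Ka} its restriction to ordinary K-theory does.
\end{rmk}

\end{document}
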